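# Exact Dark Breathers on Strongly Nonlinear Periodic Waves in a Two-Fluid Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark breathers are proved to exist for the conduit equation, the model of the viscous core-annular flow in which they were observed. They are time periodic and converge exponentially to shifted copies of one cnoidal-like carrier, with no radiation. The carrier has an arbitrarily large crest-to-trough ratio and streams through the breather, which is at rest in the laboratory frame. A shallow family and a deep family are constructed, and their envelopes and phase shifts are determined asymptotically. In the deep family, crests shrink to an arbitrarily small fraction of their height and then recover completely.

---

Exact breathers have been known for half a century in integrable systems such as the sine-Gordon equation [1]. Without integrability they typically radiate [2]. Kuznetsov and Mikhailov [3] found a related object in the Korteweg–de Vries (KdV) equation: a pulsating dislocation that moves through a cnoidal wave and shifts its phase. These *traveling breathers* are bright when they outrun the carrier and dark when they lag behind it. They are now understood in detail for KdV [4,5] and other integrable equations [6].

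Mao, Chandramouli, Xu, and Hoefer [7] observed both types at the interface between two viscous fluids. Their experiments and simulations suggested that breathers on a strongly nonlinear carrier also exist without integrability. The supporting theory for this system consists of the KdV approximation [7,8], the nonlinear Schrödinger (NLS) approximation [9], and numerically computed bright breathers on finite periodic domains [10]. None of these distinguishes an exact breather from one that radiates weakly.

Rigorous results in other non-integrable systems include small pulses with small residual tails [11,12], small orbits homoclinic to periodic waves [13], and standing dark breathers in lattices at small amplitude [14] or weak coupling [15]. To our knowledge, no breather on a strongly nonlinear carrier has been proved to exist for the two-fluid model.

In this Letter, we prove that the model has exact dark breathers (DBs) on carriers of arbitrarily large amplitude. The construction starts from the large-amplitude limit, where the carrier is a chain of drops joined by thin necks.

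The cross-sectional area $A$ and flux $Q$ of the core fluid obey the conduit equation [16,17]

$$
A_t+Q_z=0,\qquad Q=A^2\big(1-(\ln A)_{tz}\big),\tag{1}
$$

which is believed to be non-integrable [18]. Its linear dispersion relation $\omega=2k/(1+k^2)$ is bounded. Every temporal harmonic of a structure with speed $v\ne0$ therefore resonates with a linear wave, whereas only finitely many can do so when $v=0$. This motivates seeking breathers that are at rest in the laboratory, so that they travel backward through the carrier.

For fixed $\gamma>0$ and large $N$, Eq. (1) has a periodic traveling wave $A_{\rm cn}(z-Nt)$ of wavelength $2N$ with

$$
A_{\rm cn}(N\xi)=\epsilon^{-1}\cosh(N\xi)\,e^{-N\xi^2/2+O(1/N)}\quad(|\xi|\le1),\qquad
\epsilon=\frac1\gamma\sqrt{\frac{8N}{\pi}}\;e^{-N/2}.\tag{2}
$$

Its crest-to-trough ratio is $A_{\max}/A_{\min}\sim\frac12e^{N/2}$. Up to $O(1/N)$, $\gamma$ is the flux in the carrier frame divided by $N\overline A$, where $\overline A$ is the mean area. Both ratios are invariant under the scaling symmetry of (1). Set

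$$
\hat S(k)=\frac{\sin k}{k},\qquad \frac1\nu=\frac2\pi\int_{\mathbb R}\frac{\hat S^2\,(1-\cos k)}{1-\hat S}\,dk .
$$

**Theorem.** *There are constants $0<\gamma_1<\gamma_2<\frac14$ with the following property. For each $\gamma\in(0,\gamma_1)\cup(\gamma_2,\frac14)$ there are $N_0,\beta,C>0$ such that, for every $N\ge N_0$, Eq. (1) has a positive classical solution on $\mathbb R^2$ satisfying*

$$
A(z,t+2)=A(z,t),\qquad
\left|\frac{A(z,t)}{A_{\rm cn}(z-Nt\pm\Delta/2)}-1\right|\le Ce^{-\beta|z|/N}\quad(\pm z\ge0).\tag{3}
$$

*Its upper envelope and the carrier shift $\Delta$ are*

$$
\max_tA(z,t)=A_{\max}\,e^{-\eta(z/N)+O(1/N)},\qquad \Delta=6\int_{\mathbb R}\eta\,dx+O(1/N),\tag{4}
$$

*where $\eta$ is even and decays exponentially. The following hold uniformly in $N\ge N_0(\gamma)$.*

*(a) Shallow DBs. As $\delta=\sqrt{1-4\gamma}\to0$,*

$$
\eta(x)=\delta^2\Big[\tfrac35\operatorname{sech}^2\!\big(\sqrt{15/13}\;\delta x\big)+o(1)\,e^{-\delta|x|}\Big].
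$$

*(b) Deep DBs. As $\gamma\to0$,*

$$
\eta(0)=\nu\ln\tfrac1\gamma+2\nu\ln\ln\tfrac1\gamma+O(1),\qquad
\big\|\eta-\eta(0)\mathbf 1_{[-1,1]}\big\|_{L^1}=O(1).
$$

The proof is in the Supplemental Material, and it rests on the following picture. Inside a drop, $Q/A^2$ is negligible and $(\ln A)_{tz}\approx1$, which gives the Gaussian shape known for large conduit solitons [16]. In a neck, Eq. (1) reduces to Liouville's equation. Matching the two regions shows that lowering the crests by the factor $e^{-\eta}$ raises the troughs by $e^{K\eta}$, where $K$ is the Fourier multiplier

$$
\hat K=\frac{\hat S-\cos k}{1-\hat S}.
$$

The flux through a neck scales with the square of its area. The mass balance of a drop then gives the envelope equation

$$
1-e^{-\eta}=\gamma\,S\big(e^{2K\eta}-1\big),\qquad Sf(x)=\frac12\int_{x-1}^{x+1}f .\tag{5}
$$

We reduce the breather problem exactly to (5) plus a remainder of size $O(N^{-1/2})$, and solve it with the remainder included.

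The theorem relates the shift to the depth. As $N\to\infty$, one has $\Delta\sim\frac{12}5\sqrt{13\,\eta(0)}$ in the shallow limit and $\Delta\sim12\,\eta(0)$ in the deep limit. The left-minus-right phase shift used in [7] is $-\pi\Delta/N$. Its negative sign is that of the fast branch of KdV DBs, whereas the observed DBs were associated with the slow branch. Rescaled to unit mean, our carriers have large wavenumber, where the NLS approximation is focusing [9] and predicts no dark solitons.

These results establish, for dark breathers, the existence suggested in [7]. They do not cover bright breathers, nonzero laboratory speeds, stability, scattering, or the interval $[\gamma_1,\gamma_2]$. The threshold $N_0$ is not computed, and the regime treated lies beyond the amplitudes and wavenumbers of the experiment. Within this regime, a periodic wave can pass through a deep dislocation for all time and emerge with only a phase shift.

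---

# Supplemental Material

## I. Function spaces and averaging operators

For $\beta>0$ let $\|f\|_0=\sup e^{\beta|x|}|f|$ and $\|f\|_1=\|f\|_0+\|f'\|_0$. Let $X^j$ be the space of even $C^j$ functions with $\|f\|_j<\infty$.

In Secs. III and IV we allow complex values. The nonlinear maps there are analytic, and real on real functions. By Cauchy's estimate, a bound for such a map on a ball gives a bound of the same order for its Lipschitz constant on a smaller ball.

Let $Df(x)=\frac12[f(x+1)+f(x-1)]$ and define

$$
\hat K_0=\frac{\hat S\,(1-\cos k)}{1-\hat S},\qquad \hat P=\hat S\hat K_0,\qquad \hat L=\frac{k^2\hat S}{1-\hat S}.
$$

Then $K=K_0-D$, $K_0=(1-D)S+P$, $\hat K(0)=2$, and $\hat L(0)=6$.

Since $\hat S<1$ for real $k\neq0$ and $\hat S\to0$ in horizontal strips, there is a strip $|\operatorname{Im}k|\le2\beta_0$ in which $1-\hat S$ has only its double zero at $k=0$. All the symbols above are analytic there. Insert

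$$
(1-\hat S)^{-1}=1+\hat S+\hat S^2+\hat S^3(1-\hat S)^{-1}.
$$

The first three terms give compactly supported kernels. The last gives symbols that are $O(k^{-2})$, hence kernels that are $O(e^{-2\beta_0|x|})$. Thus $K_0$ has a bounded, exponentially decaying kernel, and the kernel $P(x)$ is Lipschitz and tends to zero. For $\beta\le\beta_0$, $K$ is bounded on $X^0$ and $X^1$, and $S:X^0\to X^1$ and $L:X^1\to X^0$ are bounded. Because $\hat P>0$ almost everywhere,

$$
P(x)<P(0)=\frac1{4\nu}\qquad(x\ne0).\tag{S1}
$$

We also need $I_\pm f(x)=\int_0^1(1-y)f(x\pm y)\,dy$. Suppose that $F_-(x)=F_+(-x)$ and $\|F_+\|_1<\infty$. Then the system

$$
h+I_\pm f=F_\pm\tag{S2}
$$

has a solution $(f,h)\in X^0\times X^1$ that is linear and bounded in $F_+$. Indeed, $I_+-I_-=\partial_xB$, where $\hat B=2(1-\hat S)/k^2$ and $B^{-1}=\frac12(L-\partial_x^2)$. The odd function $F_+-F_-$ has an even, exponentially decaying antiderivative $G$, and we take

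$$
f=B^{-1}G,\qquad h=\tfrac12\big[F_++F_--(I_++I_-)f\big].
$$

The symbol of $I_++I_-$ is $2(1-\cos k)/k^2$. For $F_\pm(x)=-\eta(x\pm1)$ we have $G=-2S\eta$, and therefore

$$
f=-L\eta,\qquad h=K\eta.\tag{S3}
$$

## II. Construction of the cnoidal-like carrier

Fix $\gamma>0$ and take $\epsilon$ from (2). The pair $A=\epsilon^{-1}e^{U(z/N-t)}$, $Q=NA+N\epsilon^{-2}$ solves (1) if

$$
U''=N^2e^{-2U}(1+\epsilon e^U)-N.\tag{S4}
$$

On $[0,1]$ write $U=U_*+V(N\xi)/N$, where $U_*=\ln\cosh N\xi-N\xi^2/2$. With $x=N\xi$,

$$
V''=N\operatorname{sech}^2x\,\big(e^{(x^2-2V)/N}-1\big)+N\epsilon\,e^{-U_*-V/N}.
$$

Take $V'(0)=0$ and $V(0)=v$ in a bounded interval. As long as $x\le N$ and $|V|\le N^{1/2}(1+x)$, we have $|V''|\le Ce^{-x/2}(1+|V|)$. Gronwall's inequality then gives $|V|\le C(1+x)$ on all of $[0,N]$.

As $N\to\infty$, the equation tends to $V''=(x^2-2V)\operatorname{sech}^2x$, whose even homogeneous solution is $1-x\tanh x$. By dominated convergence, $V'(N)\to v_*-v$ for a constant $v_*$. The intermediate value theorem gives $v\in(v_*-1,v_*+1)$ such that

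$$
U'(1)=N(\tanh N-1)+V'(N)=0 .
$$

By reflection, $U$ extends to an even solution of period 2. Integrating $V''$ backward from $x=N$ gives $|V'|\le Ce^{-x/3}$. Hence $U=U_*+O(1/N)$ and $U'=U_*'+O(1)$, which proves (2).

Put $a_0=\epsilon e^U$ and $m_0=\int_{-1}^1a_0$. For $|\xi|\le1$ it follows that

$$
a_0\asymp N^{1/2}e^{-N(1-|\xi|)^2/2},\qquad |U'|\le C\big(1+N(1-|\xi|)\big),\qquad \frac2{m_0}=\gamma+O(1/N).\tag{S5}
$$

In particular,

$$
\int_{-1}^1(1-|\xi|)\,a_0\,d\xi=O(N^{-1/2}),\qquad \int_{-1}^1|a_0'|\,d\xi=O(N^{1/2}).\tag{S6}
$$

## III. Reduction of the conduit equation to the envelope equation

**Proposition.** *Fix $\gamma>0$, $\beta\in(0,\beta_0]$, and a ball in $X^1$. For large $N$ there is an analytic map $\mathcal R_N$ from the ball to $X^1$, with size and Lipschitz constant $O(N^{-1/2})$, such that every real solution in the ball of*

$$
1-e^{-\eta}=\gamma S(e^{2K\eta}-1)+\mathcal R_N(\eta)\tag{S7}
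$$

*yields a positive classical solution of (1) satisfying (3) and (4).*

Constants in this section depend on $\gamma$, $\beta$, and the ball, but not on $N$.

*Coordinates.* For unknown $f,g\in X^0$, set

$$
z=Ns+\int_0^sf,\qquad A=\epsilon^{-1}\Big(1+\frac{f(s)}N\Big)^{1/2}e^{W(s,t)-g(s)/(2N)},\qquad Q=N\epsilon^{-2}q(s,t).
$$

For real $f$ and large $N$, the map $s\mapsto z$ is invertible. Equation (1) becomes

$$
W_{ts}=N+f(s)-N^2q\,e^{g(s)/N-2W},\qquad q_s+a_t=0,\tag{S8}
$$

where $a=\epsilon\rho(s)e^W$ and $\rho=(1+f/N)^{3/2}e^{-g/(2N)}$.

Let $\xi=s-t$. We solve (S8) on the strip $|\xi|\le1$, which has a neck on its diagonal and crests on its edges, and then glue the edges. For unknown $h\in X^1$, write

$$
W=U(\xi)+\phi,\qquad \phi=h(t)+\chi(s,t),\qquad q=J(t)+b(s,t),
$$

$$
J=e^{2h+g/N},\qquad b=a(t,t)-\int_t^sa_t(s',t)\,ds' .
$$

The second equation of (S8) now holds identically. By (S4), the first becomes

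$$
\chi_{ts}=f(s)-N^2e^{-2U}(e^\Theta-1)-E,
$$

where

$$
\Theta=\frac{g(s)+g(t)}N-2\chi,\qquad E=N^2e^{-2U}\big(b\,e^{g(s)/N-2\phi}-a_0\big).
$$

*The neck.* Split $\chi=\chi_1+\chi_2+\psi$ with

$$
\chi_1=\tanh(N\xi)\int_t^sg,\qquad \chi_2=-\int_t^s(s'-t)f(s')\,ds' .
$$

With $p=N^2\operatorname{sech}^2N\xi$, direct differentiation gives

$$
(\chi_1)_{ts}=2p\chi_1-\frac pN\big(g(s)+g(t)\big),\qquad(\chi_2)_{ts}=f(s).
$$

The first identity reflects the conformal invariance of Liouville's equation. What remains is

$$
\psi_{ts}-2p\psi=R:=2p\chi_2-N^2e^{-2U}(e^\Theta-1-\Theta)+(p-N^2e^{-2U})\Theta-E.\tag{S9}
$$

Let $\mathcal Y$ be the space of $C^1$ functions on the strip that vanish on the diagonal and satisfy $\psi(-s,-t)=\psi(s,t)$, with norm $\sup e^{\beta|t|}(|\psi_s|+|\psi_t|)$. For $(f,g,h,\psi)$ in a bounded subset of $X^0\times X^0\times X^1\times\mathcal Y$, the function $R$ has the same symmetry, and

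$$
|\phi|+|\nabla\phi|\le Ce^{-\beta|t|},\qquad |\Theta|\le C(N^{-1}+|\xi|)e^{-\beta|t|},\qquad|\chi_2|\le C\xi^2e^{-\beta|t|}.
$$

Section II gives

$$
e^{-2U}\le Ce^{-N|\xi|},\qquad |p-N^2e^{-2U}|\le CN(1+N^2\xi^2)e^{-N|\xi|}.
$$

The first three terms of $R$ are therefore at most $C(1+N|\xi|)^3e^{-N|\xi|-\beta|t|}$.

For the last term, note that $|a-a_0|+|a_t+a_0'|\le CNa_0e^{-\beta|t|}$. By (S5), $a_0(\xi')\le Ca_0(\xi)$ whenever $|\xi'|\le|\xi|$. Hence $|b-a_0|\le CNa_0e^{-\beta|t|}$ and $|E|\le CN^3\epsilon\,e^{-U-\beta|t|}$. Since $N^3\epsilon\to0$,

$$
|R|\le Ce^{-N|\xi|/2-\beta|t|}.\tag{S10}
$$

Let $u=\mathcal GR$ be the solution, obtained by Picard iteration, of the Volterra equation

$$
u(s,t)=-\int_t^s\!\!\int_t^{s'}(2pu+R)(s',t')\,dt'\,ds' .
$$

It satisfies $u_{ts}-2pu=R$, and it vanishes with its gradient on the diagonal. For $\Psi(r)=r^{-1}\sup_{|\xi|=r}e^{\beta|t|}|u|$, estimate (S10) gives

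$$
\Psi(r)\le\frac CN+C\int_0^rr'p(r')\Psi(r')\,dr' .
$$

Since $\int_0^1rp\,dr\le\ln2$, Gronwall's inequality yields $\Psi\le C/N$. Integrating $u_{ts}$ from the diagonal in each variable then gives

$$
\|\mathcal GR\|_{\mathcal Y}\le C/N.\tag{S11}
$$

*Matching at the crests.* Write $[F](x)=F(x,x+1)-F(x,x-1)$. Given $\eta$, we require

$$
\phi(x,x\pm1)=-\eta(x),\qquad[\phi_s]=0.\tag{S12}
$$

Use $\kappa=g\tanh N-f$ as an unknown in place of $g$. The first requirement is exactly (S2) with

$$
F_\pm(x)=-\eta(x\pm1)-\int_0^1\kappa(x\pm y)\,dy-\psi(x\pm1,x).
$$

It determines $f,g,h$ as uniformly bounded linear functions of $(\eta,\kappa,\psi)$. Next,

$$
[\phi_s]=[\psi_s]-2\kappa-2N\operatorname{sech}^2(N)\,Sg .
$$

Thus (S9) and (S12) hold if $(\kappa,\psi)\in X^0\times\mathcal Y$ solves

$$
\kappa=\tfrac12[(\mathcal GR)_s]-N\operatorname{sech}^2(N)\,Sg,\qquad\psi=\mathcal GR.
$$

The right-hand side is analytic and, by (S11), is $O(1/N)$ on bounded sets. It is therefore a contraction of the unit ball for large $N$. Its fixed point is analytic in $\eta$ and is $O(1/N)$. By (S3),

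$$
\|f+L\eta\|_0+\|g-f\|_0+\|h-K\eta\|_1+\|\psi\|_{\mathcal Y}=O(1/N).\tag{S13}
$$

Differentiating $[\phi]=0$ and using $[\phi_s]=0$ gives $[\phi_t]=0$. Hence $\phi$ and $W$ extend to $C^1$ functions on the plane with period 2 in $t$.

*Mass balance.* It remains to match $q$. The scaled mass of a drop is the even function

$$
m(x)=\int_{x-1}^{x+1}a(s,x-1)\,ds=\int_{x-1}^{x+1}a_0(s-x+1)\,\rho(s)\,e^{\phi(s,x-1)}\,ds .
$$

The definition of $q$ gives $[q]=J(x+1)-J(x-1)+m'(x)=(m+2SJ)'$. So $[q]=0$ provided that

$$
1-\frac m{m_0}=\frac2{m_0}\,S(J-1).\tag{S14}
$$

We claim that $\|m/m_0-e^{-\eta}\|_1=O(N^{-1/2})$. For $0\le\xi\le1$, (S13) gives

$$
\chi(t+\xi,t)=\int_0^\xi(1-y)f(t+y)\,dy+O(N^{-1}+e^{-2N\xi}),
$$

where the error is measured in $\|\cdot\|_1$ as a function of $t$. In the same norm, $\int_\xi^1(1-y)f(t+y)\,dy=O(1-\xi)$. Therefore $\Phi(x,y)=\phi(x+y,x-1)+\eta(x)$ satisfies

$$
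\|\Phi(\cdot,y)\|_1\le C(|y|+N^{-1})
$$

for $-1\le y\le0$. The symmetry $\Phi(-x,-y)=\Phi(x,y)$ extends this to $0\le y\le1$.

If $\rho$ is replaced by 1, the mass equals $e^{-\eta}\int_{-1}^1a_0(1+y)e^{\Phi}dy$. By (S6), this is $m_0e^{-\eta}+O(N^{-1/2})$ in $\|\cdot\|_1$. In the remaining part of $m$ we have $\|\rho-1\|_0=O(1/N)$. An $x$-derivative falls only on $a_0$, on $\phi$, and on the limits of integration, so it costs at most $CN^{1/2}$ by (S6). This proves the claim.

By (S13), $\|J-e^{2K\eta}\|_0=O(1/N)$. Together with (S5), this shows that (S14) has the form (S7), with $\mathcal R_N$ as stated.

*Regularity.* For a real solution of (S7), the functions $A$, $Q$, and $v=(\ln A)_t$ are continuous on the plane. They satisfy

$$
v_z=1-Q/A^2,\qquad Q_z=-Av
$$

off the glued edges, and hence everywhere. The time average $\langle v\rangle$ vanishes, so $\langle Q/A^2\rangle=1$. This gives $A=e^{\mathcal Iv}\langle Qe^{-2\mathcal Iv}\rangle^{1/2}$, where $\mathcal Iv$ is the mean-zero antiderivative in $t$. Thus $(v,Q)$ solves an autonomous analytic ordinary differential equation in $z$, in a Banach space of continuous periodic functions. All $z$-derivatives of $A$ and $A_t$ are therefore continuous, and the solution is classical.

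*Far field and envelope.* Let $\Delta=-\int f$. By (S13) and $\hat L(0)=6$, we have $\Delta=6\int\eta+O(1/N)$. For $\pm z\ge0$,

$$
Ns=z\pm\Delta/2+O(e^{-\beta|s|}).
$$

Since $|U'|\le CN$, and $\phi,f,g$ are $O(e^{-\beta|s|})$, this proves (3).

Finally, with $d=1-|\xi|$,

$$
\ln(A/A_{\max})=-\eta(s)-Nd^2/2+O(d+1/N).
$$

Maximizing over $t$ and using $s=z/N+O(1/N)$ gives (4). ∎

## IV. Shallow dark breathers

We follow the long-wave argument of Friesecke and Pego [19]. The symbol $\tau=\hat S\hat K/2$ satisfies

$$
\tau(k)=1-\tfrac{13}{60}k^2+O(k^4),\qquad\tau(k)<1\quad(k\in\mathbb R\setminus\{0\}).\tag{S15}
$$

The inequality says that $\hat S(\hat S-\cos k)<2(1-\hat S)$. For $0<k\le\pi$ it follows from $0\le\hat S<1$ and $3\hat S<2+\cos k$. The latter holds because $k-3\sin k/(2+\cos k)$ has derivative $(1-\cos k)^2/(2+\cos k)^2$. For $k>\pi$ the inequality follows from $|\hat S|<1/3$.

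Take $\beta=\delta=\sqrt{1-4\gamma}$ and $\eta(x)=\delta^2u(\delta x)$, so that $u$ lies in $X^1$ with weight $e^{|x|}$. Equation (5) becomes $u=M_\delta\mathcal N_\delta(u)$, where

$$
\hat M_\delta(k)=\frac{\delta^2}{1-(1-\delta^2)\tau(\delta k)},\qquad
\mathcal N_\delta(u)=\tfrac12u^2+\tfrac12S_\delta\big((K_\delta u)^2\big)+O(\delta^2).
$$

Here $S_\delta$ and $K_\delta$ have symbols $\hat S(\delta k)$ and $\hat K(\delta k)$, and the error is uniform on bounded subsets of $X^1$.

The pointwise limit $\hat M_0=(1+\frac{13}{60}k^2)^{-1}$ has no poles in the strip $|\operatorname{Im}k|\le2$. Fix a small $c>0$. In that strip, for small $\delta$, (S15) gives

$$
|\hat M_\delta|\le \frac{C}{1+|k|^2}\quad(|\delta k|\le c),\qquad |\hat M_\delta-\delta^2|\le \frac{C\delta}{|k|}\quad(|\delta k|\ge c).
$$

By dominated convergence, $\hat M_\delta-\delta^2\to\hat M_0$ in $L^2$ on the lines $\operatorname{Im}k=\pm2$. By Plancherel and Cauchy–Schwarz, the kernels converge in $L^1(e^{|x|}dx)$. Hence $M_\delta\to M_0$ in operator norm on $X^1$.

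Moreover, $S_\delta\to1$ and $K_\delta\to2$ in norm from $X^1$ to $X^0$, and $M_0$ maps $X^0$ boundedly to $X^1$. Thus $M_\delta\mathcal N_\delta(u)\to\frac52M_0u^2$ uniformly on bounded subsets of $X^1$. By Cauchy's estimate, the derivatives converge as well.

The limiting equation $u-\frac{13}{60}u''=\frac52u^2$ has the solution

$$
u_0=\tfrac35\operatorname{sech}^2\big(\sqrt{15/13}\;x\big).
$$

The linearization $v\mapsto v-5M_0(u_0v)$ is the identity minus a compact operator. It is injective on $X^1$, because the decaying solutions of the linearized differential equation are multiples of the odd function $u_0'$. It is therefore invertible.

Consequently, $u_0$ persists under every sufficiently $C^1$-small perturbation. We first take $\delta$ small, and then take $N\ge N_0(\gamma)$ so large that the rescaled contribution of $\mathcal R_N$ is at most $\delta$ in $C^1$. This gives a real solution $u=u_0+o(1)$ of (S7). With the Proposition, this proves the theorem in case (a). ∎

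## V. Deep dark breathers

Take $\beta=\beta_0$ and $\ell=\nu\ln(1/\gamma)$, so that $\gamma=e^{-4P(0)\ell}$. In this section all functions are real, constants are independent of $\ell$, and $o(1)$ refers to $\ell\to\infty$.

Both sides of (S7) decay, so it is equivalent to its derivative. Using $K=K_0-D$ and setting $\Gamma=\frac\gamma2e^{2K_0\eta}$, the derivative reads

$$
\eta'(x)=\Gamma(x+1)e^{-\eta(x+2)}-\Gamma(x-1)e^{-\eta(x-2)}+e^{\eta}\,(\mathcal R_N(\eta))'.\tag{S16}
$$

We seek a box-shaped profile with thin edge layers, as occurs for high-energy lattice waves [20].

*Ansatz.* Fix $y_*=\frac14\min(1,\|P'\|_\infty^{-1})$. Fix a smooth even cutoff $0\le\zeta\le1$, supported in $[-y_*,y_*]$ and equal to 1 near 0. Let $\mathcal C$ be the set of even continuous $\mu$, supported in $[-y_*,y_*]$, such that

$$
0\le\mu\le\ell^3,\qquad \lambda:=\tfrac12\int\mu\in[\ell-\sqrt\ell,\ \ell+\sqrt\ell],\qquad\int|y|\,\mu\,dy\le6 .
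$$

This set is closed and convex, and it is nonempty for large $\ell$. For $\mu\in\mathcal C$ and $w\in X^1$ with $\|w\|_1\le1/\ell$, define

$$
\Lambda(y)=\int_0^y\mu+w(1-y)-w(1+y),\qquad
\eta_c(x)=\int_{|x|-1}^\infty\frac{\mu(y)\,dy}{1+e^{\Lambda(y)}},\qquad\eta=\eta_c+w .
$$

Since $\Lambda$ is odd, $(1+e^{\Lambda(y)})^{-1}+(1+e^{\Lambda(-y)})^{-1}=1$. Hence $\eta_c$ equals $\lambda$ for $|x|\le1-y_*$, vanishes for $|x|\ge1+y_*$, and is monotone in between. The same identity gives

$$
\eta_c(1-y)-\eta_c(1+y)=\int_0^y\mu\quad(|y|\le1),\qquad\|\eta_c-\lambda\mathbf 1_{[-1,1]}\|_{L^1}\le6.\tag{S17}
$$

In particular, $\eta(1-y)-\eta(1+y)=\Lambda(y)$. With $\sigma(y)=e^{-\eta(1+y)}+e^{-\eta(1-y)}$, it follows that

$$
\eta_c'(1+y)=-\frac{\mu(y)}{\sigma(y)}\,e^{-\eta(1-y)}\qquad(|y|\le1).\tag{S18}
$$

By (S18), the terms containing $\mu$ cancel in $\sigma'$, so $\sigma'=O(1/\ell)$. Also $\sigma(1)=1+O(1/\ell)$. Hence $\sigma=1+O(1/\ell)$ on $[-1,1]$.

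Let $\tilde\Gamma=(1-\zeta)\Gamma$. By (S18) and parity, Eq. (S16) holds if

$$
w'(x)=\tilde\Gamma(x+1)e^{-\eta(x+2)}-\tilde\Gamma(x-1)e^{-\eta(x-2)}+e^\eta(\mathcal R_N(\eta))',\tag{S19}
$$

$$
\mu=\zeta\Gamma\sigma.\tag{S20}
$$

*Solving for $w$.* The kernel of $K_0$ is bounded and $K_0\mathbf 1_{[-1,1]}=2P$. So (S17) gives, uniformly in $x$,

$$
\ln\Gamma(x)=4\lambda P(x)-4\ell P(0)+O(1).\tag{S21}
$$

By (S1), $\tilde\Gamma$ and $\gamma$ are both at most $e^{-c\ell}$ for some $c>0$. Also $e^{-\eta}\le2$ and $\|\eta\|_0\le C\ell$. Each of the first two products in (S19) therefore differs from $\gamma/2$ by at most $C\ell e^{-c\ell}e^{-\beta|x|}$.

The map $w\mapsto\eta$ has Lipschitz constant $C\ell$ in $X^0$. So the difference of these two products has size and Lipschitz constant $O(\ell e^{-c\ell})$ in $\|\cdot\|_0$. For fixed $\ell$, the map $w\mapsto\eta$ is also Lipschitz into a fixed ball of $X^1$. The last term of (S19) therefore obeys the same bounds once $N\ge N_0(\gamma)$.

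The right-hand side of (S19) is odd, so its integral from $-\infty$ lies in $X^1$. Thus (S19) defines a contraction on $\|w\|_1\le1/\ell$. Its fixed point $w(\mu)$ depends continuously on $\mu$ in the supremum norm.

*The shape of $\Gamma$ near zero.* On $|y|\le y_*$, write

$$
2K_0\eta=2S\eta_c-2DS\eta_c+2P\eta_c+O(1/\ell).
$$

By (S17), $(2S\eta_c)'(y)=-\int_0^y\mu$. Hence

$$
2S\eta_c(0)-2S\eta_c(y)=\tfrac12\int(|y|-|y'|)_+\,\mu(y')\,dy'\in\big[\lambda|y|-3,\ \lambda|y|\big].
$$

The function $DS\eta_c$ is constant on this interval, because $\eta_c(y\pm2)=0$. The function $P\eta_c$ is even, with $|(P\eta_c)''|\le\|P'\|_\infty\|\eta_c'\|_{L^1}=2\lambda\|P'\|_\infty$. Therefore

$$
|2P\eta_c(y)-2P\eta_c(0)|\le2\lambda\|P'\|_\infty\,y^2\le\lambda|y|/2 .
$$

Put $Y=\lambda y$ and $H(Y)=\zeta(y)\sigma(y)\Gamma(y)/\Gamma(0)$. These estimates give $H\le Ce^{-|Y|/2}$ everywhere. On bounded $Y$-intervals they give

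$$
(1-o(1))\,e^{-|Y|}\le H(Y)\le(1+o(1))\,e^{3-|Y|},
$$

uniformly in $\mu\in\mathcal C$. Consequently $\int H\asymp1$, and

$$
\int_0^\infty(Y-3)H\,dY\le-\int_0^3(3-Y)e^{-Y}dY+\int_3^\infty(Y-3)e^{3-Y}dY+o(1)=-1-e^{-3}+o(1).
$$

So there is $c_1>0$ such that, for large $\ell$,

$$
\int|Y|H\,dY\le(3-c_1)\int H\,dY.\tag{S22}
$$

*Solving for $\mu$.* We correct the amplitude at each step, in the spirit of Petviashvili's iteration [21]. Define

$$
Z=\int\zeta\Gamma\sigma\,dy,\qquad\tilde\lambda=\lambda-\nu\ln\frac Z{2\lambda},\qquad\mathcal T\mu=\frac{2\tilde\lambda}Z\,\zeta\Gamma\sigma .
$$

We have $Z\asymp\Gamma(0)/\lambda$, and (S21) gives $\nu\ln\Gamma(0)=\lambda-\ell+O(1)$. Thus

$$
\tfrac12\int\mathcal T\mu=\tilde\lambda=\ell+2\nu\ln\ell+O(1).\tag{S23}
$$

By (S22), $\int|y|\,\mathcal T\mu\,dy\le2(3-c_1)\tilde\lambda/\lambda\le6$ for large $\ell$. Also $0\le\mathcal T\mu\le C\ell^2$. Hence $\mathcal T$ maps $\mathcal C$ continuously into itself. For fixed $\ell$ its image is bounded in $C^1$, so it is precompact.

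Schauder's theorem gives a fixed point. There $\tilde\lambda=\lambda$, so $Z=2\lambda$ and (S20) holds. The corresponding $\eta$ solves (S7). Since $\eta(0)=\lambda+O(1/\ell)$, the asymptotics in (b) follow from (S23) and (S17). With the Proposition, this proves the theorem in case (b). ∎
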